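\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,bbm,titlesec}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\titleformat{\section}[runin]{\normalfont\large\bfseries}{\thesection.}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection.}{1em}{}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{\Large Non-pseudounitary fusion by counting twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of Schopieray's theorem that the Grothendieck ring of a certain fusion category of rank $6$ has no pseudounitary categorification.
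\end{abstract}

\section{Introduction}

A fusion category $\cC$ over $\mathbb{C}$ has a finite set $\cO(\cC)$ of isomorphism classes of simple objects, whose size is its \emph{rank}. These classes form a basis of the Grothendieck ring $K(\cC)$, and $\cC$ is called a \emph{categorification} of this based ring. The category is \emph{pseudounitary} if its global dimension $\dim(\cC)$ equals its Frobenius-Perron dimension. Equivalently, it has a spherical structure with $\dim(X)=\FPdim(X)$ for every object $X$ \cite[Proposition 8.23]{ENO}. Since many arguments need dimensions to be positive, one would like to replace any fusion category by a pseudounitary one with the same fusion rules. Schopieray showed that this is not always possible.

\begin{theorem}[{\cite[Theorem 1]{Sch}}]\label{main}
There is a fusion category $\cR$ of rank $6$ such that no categorification of $K(\cR)$ is pseudounitary.
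\end{theorem}

The category $\cR$ comes from $\mathfrak{so}_5$ at a root of unity, a setting in which Rowell had earlier obstructed unitary braided categorifications \cite{Row08}. The proof in \cite{Sch}, the only earlier one we know of, first excludes pseudounitary braided categorifications by computer. It then classifies a family of cubic $d$-numbers to list the possible dimensions in the Drinfeld center $\ZC$ of a pseudounitary categorification $\cC$. Further computer searches and fusion arguments determine the forgetful images of all $36$ simple objects of $\ZC$, and finally a braided categorification is constructed inside $\ZC$.

The proof below needs neither the braided case nor a list of the simple objects of $\ZC$. We evaluate three sums of twists, which have $4$, $8$ and $16$ terms. Each value can be written with that many terms in only one way, and the three answers contradict each other.

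From \cite{Sch} we keep the example, the passage to the center, the reading of multiplicities from dimensions, and the use of the Cauchy theorem of \cite{BNRW}, but no lemma or proposition of that paper is assumed. Obstructing categorifications through traces of twists and sums of roots of unity goes back to Ostrik \cite{Ost03,Ost15} and Larson \cite{Lar}. Removing the contribution of the induced unit object from the Gram matrix of induction, as we do in Section \ref{sec:twists}, is also an established device; see \cite{DPP,DPW} for recent uses. For background on fusion and modular categories we refer to \cite{EGNO}.

\section{Proof of Theorem \ref{main}}

Section \ref{sec:R} recalls $\cR$ and lists the characters of $K(\cR)$, and Section \ref{sec:roots} contains an elementary lemma on roots of unity. Suppose $\cC$ is a pseudounitary categorification of $K(\cR)$. Proposition \ref{trace} expresses certain sums of twists over all of $\cO(\ZC)$ in terms of the forgetful images of just six objects, and Proposition \ref{six} finds these images. Section \ref{sec:twists} then shows that a cube root of unity occurs in one such sum both exactly twice and at least three times, which proves the theorem. As in \cite{Sch}, one example yields infinitely many.

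\begin{corollary}
Infinitely many pairwise nonisomorphic fusion rings have a categorification but no pseudounitary one.
\end{corollary}

\begin{proof}
For $n\geq1$, the ring $K(\cR\boxtimes\mathrm{Vec}_{\mathbb{Z}/n\mathbb{Z}})$ has rank $6n$, and each of its categorifications has a fusion subcategory categorifying $K(\cR)$. A spherical structure with $\dim=\FPdim$ would restrict to this subcategory, contrary to Theorem \ref{main}.
\end{proof}

\section{The category $\cR$}\label{sec:R}

We use only the existence of the following category and its fusion rules.

\begin{example}
Let $\cR$ be the subcategory of integer weights in the quantum group category $\cC(\mathfrak{so}_5,9,q)$, where $q=\exp(\pi\mathrm{i}/9)$ \cite{Row06}. It has six simple objects $\one,A_0,A_1,A_2,B,C$, all self-dual. (In \cite[Example 1]{Sch} they are called $X_0,X_1,X_2,X_5,X_3,X_4$.) With indices read modulo $3$ and $A:=A_0+A_1+A_2$, the commutative ring $K(\cR)$ is given by
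\begin{equation}\label{rules}
\begin{aligned}
A_j^2&=\one+A_{j+1}+B, &\qquad B^2&=\one+A+B+C,\\
A_jA_{j+1}&=A_j+C, & BC&=A+B+2C,\\
A_jB&=A_j+B+C, & C^2&=\one+A+2B+2C,\\
A_jC&=A_{j+1}+A_{j+2}+B+C.
\end{aligned}
\end{equation}
\end{example}

Put $\zeta:=\exp(8\pi\mathrm{i}/9)$ and $\omega:=\zeta^3$. The numbers $x_j:=\zeta^{2^j}+\zeta^{-2^j}$, also indexed modulo $3$, satisfy
\begin{equation}\label{x}
x_0+x_1+x_2=0,\qquad x_j^2=2+x_{j+1},\qquad x_jx_{j+1}=x_j-1.
\end{equation}
The numbers $u_j:=1-x_j$ are the roots of the irreducible polynomial $t^3-3t^2+1$. In particular they are algebraic units, and $1,x_1,x_2$ are linearly independent over $\mathbb{Q}$.

The \emph{formal codegree} of a character $\chi:K(\cR)\to\mathbb{C}$ is $f_\chi:=\chi(\rho)$, where
\begin{equation}\label{rho}
\rho:=\sum_{X\in\cO(\cR)}X^2=6\cdot\one+3A+6B+3C.
\end{equation}
Substituting in (\ref{rules}) and using (\ref{x}) shows that the six characters are as follows, where $i=0,1,2$.
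\[
\begin{array}{|c||c|c|c||c|}
\hline
\chi & \chi(A_j) & \chi(B) & \chi(C) & f_\chi\\\hline\hline
\varphi_i & u_i & u_i^2-u_i-1=1+x_{i+1}-x_i & u_i^2-u_i & 9u_i^2\\
\psi_i & x_{i+j} & 1 & -1 & 9\\\hline
\end{array}
\]
The character $\varphi_0$ is positive on the basis, as $u_0>2$, so $\varphi_0=\FPdim$ and $\FPdim(\cR)=9u_0^2$.

\section{Sums of roots of unity}\label{sec:roots}

Call a set of the form $\{z,\omega z,\omega^2z\}$ a \emph{triangle}. The next lemma is a form of the classical description of vanishing sums of roots of unity of prime power order (see \cite{LL}).

\begin{lemma}\label{roots}
Let $M$ and $M'$ be finite multisets of roots of unity whose orders are powers of $3$. If they have the same size and the same sum, and $M'$ contains no triangle, then $M=M'$.
\end{lemma}

\begin{proof}
Let $m,m'$ be the multiplicity functions of $M,M'$. Choose a root of unity $\xi$ of order $3h$, with $h$ a power of $3$, whose powers include all elements of $M$ and $M'$. The polynomial $\sum_{a=0}^{3h-1}(m(\xi^a)-m'(\xi^a))t^a$ vanishes at $\xi$. It is therefore the product of the cyclotomic polynomial $1+t^h+t^{2h}$ and a polynomial of degree less than $h$, so $m-m'$ is constant on each triangle. Since $m'$ vanishes somewhere on each triangle, these constants are nonnegative. Thus $m\geq m'$, and equality of sizes gives $m=m'$.
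\end{proof}

\section{Induction to $\ZC$}\label{sec:ind}

For the rest of the paper, suppose that $\cC$ is a pseudounitary fusion category with $K(\cC)=K(\cR)$. Give it the spherical structure with $\dim=\varphi_0$, and put $D:=\dim(\cC)=9u_0^2$. The center $\ZC$ is a modular category of global dimension $D^2$ \cite[Theorem 1.2]{Mug}. We write $\theta$ for its twist and $S_{V,Z}$ for the trace of the double braiding on $V\otimes Z$, so that $\Tr(\theta_{V\otimes Z})=\theta_V\theta_ZS_{V,Z}$ for simple $V,Z$. Let $F:\ZC\to\cC$ be the forgetful functor, let $I$ be its right adjoint, and put $[X,Y]:=\dim\mathrm{Hom}(X,Y)$. Unless otherwise indicated, sums over $Z$ run through $\cO(\ZC)$ and sums over $\chi$ through the six characters.

We use four general results, stated here for a spherical fusion category with commutative Grothendieck ring.
\begin{itemize}
\item[(a)] $F(I(X))\cong\bigoplus_{Y\in\cO(\cC)}Y\otimes X\otimes Y^\ast$ for all $X\in\cC$ \cite[Proposition 5.4]{ENO}.
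\item[(b)] $\theta_{I(\one)}=\mathrm{id}$, and $\Tr(\theta_{I(X)})=D\,[X,\one]$ for all $X\in\cC$ \cite[Theorem 2.5]{Ost15}.
\item[(c)] $I(\one)\cong\bigoplus_\chi Z_\chi$ for pairwise nonisomorphic simple objects $Z_\chi$, which satisfy $\dim(Z_\chi)=D/f_\chi$ and $S_{Z_\chi,Z}=\dim(Z_\chi)\chi(F(Z))$ for all $Z\in\cO(\ZC)$ \cite[Theorem 2.13 and the preceding paragraph]{Ost15}.
\item[(d)] (Cauchy theorem.) The twist of a modular category has finite order $N$, and the prime ideals of $\mathbb{Z}[\exp(2\pi\mathrm{i}/N)]$ dividing $N$ are those dividing its global dimension \cite[Theorem 3.9]{BNRW}.
\end{itemize}
Since $D^2$ is $81$ times a unit, (d) shows that the order of every $\theta_Z$ is a power of $3$.

\subsection{A trace formula}

Let $X,Y\in\cO(\cC)$. By adjunction $I(X)\cong\bigoplus_Z[F(Z),X]\,Z$, so (a) and self-duality give
\begin{equation}\label{gram}
\sum_Z[F(Z),X][F(Z),Y]=[F(I(X)),Y]=[\rho X,Y]=[\rho,XY].
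\end{equation}
We also need the same sum weighted by twists,
\[
G(X,Y):=\sum_Z\theta_Z[F(Z),X][F(Z),Y].
\]
We compute it by the argument of \cite[Proposition 2.8]{Ost15}, with $I(Y)$ in place of $I(\one)$. The formula can also be seen as an instance of the $\mathrm{SL}_2(\mathbb{Z})$-equivariance of generalized Frobenius-Schur indicators \cite{NS}.

\begin{proposition}\label{trace}
For all $X,Y\in\cO(\cC)$, we have $G(X,Y)=\sum_\chi\chi(X)[F(Z_\chi),Y]$.
\end{proposition}

\begin{proof}
The objects $Z_\chi\otimes I(Y)$ and $I(F(Z_\chi)\otimes Y)$ are isomorphic, because a simple object $Z$ has multiplicity $[F(Z_\chi)^\ast\otimes F(Z),Y]$ in both. Take the trace of the twist on each. As $\theta_{Z_\chi}=1$ and $Y$ is self-dual, (b) gives
\[
\sum_Z[F(Z),Y]\,\theta_ZS_{Z_\chi,Z}=D\,[F(Z_\chi)\otimes Y,\one]=D\,[F(Z_\chi),Y].
\]
By (c), this says
\[
\sum_Z\theta_Z\frac{\chi(F(Z))}{f_\chi}[F(Z),Y]=[F(Z_\chi),Y].
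\]
Multiply by $\chi(X)$, sum over $\chi$, and apply the orthogonality relation $\sum_\chi\chi(W)\chi(X)/f_\chi=[W,X]$ with $W=F(Z)$.
\end{proof}

\subsection{Six simple objects}

The following decompositions also appear in \cite[Section 5]{Sch}, where the multiplicities of the individual $A_j$ are found by computer. Here those multiplicities follow from the symmetry of $G$.

\begin{proposition}\label{six}
There is a permutation $\pi$ of $\{0,1,2\}$ such that, in $K(\cC)$,
\begin{align*}
F(Z_{\varphi_0})&=\one, & F(Z_{\varphi_1})&=\one+A+2B+2C,\\
F(Z_{\psi_i})&=\one+A_{\pi(i)}+B, & F(Z_{\varphi_2})&=\one+A+B+C.
\end{align*}
\end{proposition}

\begin{proof}
Equation (\ref{x}) gives $u_1\dim(C)=-u_0$ and $u_2\dim(B)=u_0$. By (c), the objects $Z_{\varphi_0},Z_{\varphi_1},Z_{\varphi_2},Z_{\psi_i}$ therefore have the same dimensions as $\one,C^2,B^2,A_0^2$, respectively. Each $F(Z_\chi)$ contains $\one$ exactly once, and the dimensions $u_0$, $u_0^2-u_0-1$, $u_0^2-u_0$ of $A_j,B,C$ are linearly independent over $\mathbb{Q}$. Comparison with (\ref{rules}) shows that $F(Z_{\varphi_0})=\one$ and
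\[
F(Z_{\varphi_1})=\one+\sum_jp_jA_j+2B+2C,\quad
F(Z_{\varphi_2})=\one+\sum_jq_jA_j+B+C,\quad
F(Z_{\psi_i})=\one+A_{\pi(i)}+B
\]
for some integers $p_j,q_j$ and some map $\pi$. Put $r_j:=|\pi^{-1}(j)|$. By Proposition \ref{trace},
\begin{align*}
G(A_j,B)&=2u_1+u_2+(x_0+x_1+x_2)=3-2x_1-x_2,\\
G(B,A_j)&=p_j\varphi_1(B)+q_j\varphi_2(B)+r_j=(p_j+q_j+r_j)-(p_j+q_j)x_1-(2q_j-p_j)x_2.
\end{align*}
These are equal by the definition of $G$. Comparing the coefficients of $1,x_1,x_2$ gives $p_j=q_j=r_j=1$.
\end{proof}

\section{The twists of $\ZC$}\label{sec:twists}

Let $\Omega$ be the set of simple objects of $\ZC$ other than the six $Z_\chi$. For $X,Y\in\cO(\cC)$, let $M(X,Y)$ be the multiset to which each $Z\in\Omega$ contributes $[F(Z),X][F(Z),Y]$ copies of $\theta_Z$. The six omitted objects have twist $1$, so by (\ref{gram}) this multiset has size $[\rho,XY]-c(X,Y)$ and sum $G(X,Y)-c(X,Y)$, where
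\[
c(X,Y):=\sum_\chi[F(Z_\chi),X][F(Z_\chi),Y].
\]
Let $j\neq k$ and put $\ell:=j+\pi^{-1}(k)$. Propositions \ref{trace} and \ref{six} give
\begin{align*}
G(A_j,A_k)&=u_1+u_2+x_\ell=2+x_0+x_\ell,\\
G(A_j,B)&=2u_1+u_2=3+2x_0+x_2,\\
G(B,B)&=2\varphi_1(B)+\varphi_2(B)+3=6+3x_0+3x_2.
\end{align*}
Reading $[\rho,XY]$ from (\ref{rules}) and (\ref{rho}), and $c(X,Y)$ from Proposition \ref{six}, we obtain the following table.
\[
\begin{array}{|c||c|c||c|c|}
\hline
(X,Y) & [\rho,XY] & c(X,Y) & \text{size of }M(X,Y) & \text{sum of }M(X,Y)\\\hline\hline
(A_j,A_k) & 6 & 2 & 4 & x_0+x_\ell\\
(A_j,B) & 12 & 4 & 8 & -1+2x_0+x_2\\
(B,B) & 24 & 8 & 16 & -2+3x_0+3x_2\\\hline
\end{array}
\]

In the last column, substitute $-1=\omega+\omega^2$, $-2=2\omega+2\omega^2$ and $x_i=\zeta^{2^i}+\zeta^{-2^i}$. This writes the three entries as sums of exactly $4$, $8$ and $16$ ninth roots of unity. The triangles of ninth roots of unity are
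\[
\{1,\omega,\omega^2\},\qquad\{\zeta,\zeta^{-2},\zeta^4\},\qquad\{\zeta^{-1},\zeta^2,\zeta^{-4}\}.
\]
Each of our three expressions omits $1$ and at least one of the pairs $\zeta^{\pm2^i}$, so none contains a triangle. By Lemma \ref{roots}, the terms of each expression are precisely the elements of the corresponding multiset. In particular,
\begin{itemize}
\item[(i)] $\omega$ does not occur in $M(A_j,A_k)$ for any $j\neq k$,
\item[(ii)] $\omega$ occurs in $M(A_j,B)$ for every $j$, and
\item[(iii)] $\omega$ occurs exactly twice in $M(B,B)$.
\end{itemize}
By (ii), for each $j=0,1,2$ there is $W_j\in\Omega$ of twist $\omega$ such that $F(W_j)$ contains both $A_j$ and $B$. By (i), the objects $W_0,W_1,W_2$ are distinct. Each contributes at least one copy of $\omega$ to $M(B,B)$, contradicting (iii). Hence $\cC$ does not exist, and Theorem \ref{main} is proved. \qed

\end{document}
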